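\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\G}{\mathbb{G}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ol}{\overline}
\newcommand{\vir}{\mathrm{vr}}
\newcommand{\Kb}{\mathsf{K}^{\rm b}}
\newcommand{\ttilt}{\operatorname{2-tilt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}

\begin{document}

\title[Two-term tilting complexes by matching brackets]{Two-term tilting complexes over Brauer graph algebras by matching brackets}
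\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Adachi--Aihara--Chan classification of two-term tilting complexes over a Brauer graph algebra, which uses a matching of brackets and one rank computation in place of the theory of string and band modules. Their description of the tilting-discrete Brauer graph algebras then follows without case analysis.
\end{abstract}

\maketitle

\section{Introduction}

Most complexes are not tilting, so listing all indecomposable objects is an expensive way to find the tilting ones. For two-term complexes there is a cheaper way. Once its terms are fixed, a two-term tilting complex has a generic differential. It is therefore enough to guess the generic differential and to check the guess. For a Brauer graph algebra, the guess is the rule for matching brackets, and the check is the rank of a bidiagonal matrix.

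In this way we reprove the results of Adachi, Aihara and Chan \cite[Theorems 4.6 and 1.1]{AAC}. Loops, multiple edges, all multiplicities and all characteristics are allowed. The combinatorial terms are explained in Section \ref{sec-comb}.

\begin{theorem}
Let $\Lambda_\G$ be the algebra of a Brauer graph $\G$.
\begin{enumerate}[(1)]
\item (Theorem \ref{main}) Admissible signed walks on $\G$ correspond bijectively to indecomposable two-term pretilting complexes, and complete admissible sets correspond bijectively to basic two-term tilting complexes.
\item (Corollary \ref{poset}) The poset of basic two-term tilting complexes does not depend on the multiplicities.
\item (Theorem \ref{discrete}) $\Lambda_\G$ is tilting-discrete exactly when $\G$ has no even cycle and at most one odd cycle.
\item (Corollary \ref{derived}) For such $\G$, every basic algebra derived equivalent to $\Lambda_\G$ is the algebra of a Brauer graph obtained from $\G$ by flips.
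\end{enumerate}
\end{theorem}

The proof of (1) in \cite{AAC} starts from the classification of indecomposable modules \cite{WW}. It finds the strings of both cohomology modules of a complex, and compares them by means of Crawley-Boevey's description of homomorphisms \cite{CB}. The later treatments known to us also pass through strings. Eisele, Janssens and Raedschelders \cite{EJR} reduce modulo central elements, which gives (2) directly, and then use the modules and Auslander--Reiten sequences of string algebras. Aoki and Yurikusa \cite{AY} use string complexes over a completed gentle algebra, a surface model, and a reduction to $\Lambda_\G$. Our proof of (1) needs only the path basis of $\Lambda_\G$ and general facts about tilting complexes. It uses no classification of modules or morphisms, no Auslander--Reiten theory, no auxiliary algebra and no surface.

Several of its ideas come from elsewhere. Our bracket diagram is a combinatorial form of the lamination attached to a $g$-vector in \cite{AY}, which is modelled on shear coordinates. Dyck paths are used to draw such laminations for a family of gentle algebras in \cite{DLPPRT}. Recognising generic objects by the vanishing of extensions within a family is the method of Kra\'skiewicz--Weyman \cite{KW} and Carroll \cite{Ca} for up-and-down modules; see \cite{DF} for presentations. The openness of rigid orbits is due to Jensen, Su and Zimmermann; see \cite[Section 3]{EJR}. Our crossings and overlaps are two-term analogues of the singleton maps and (quasi-)graph maps of \cite{ALP}. What we add is that a single matrix, that of Proposition \ref{rank}, gives the compatibility criterion, indecomposability and the completeness of the list all at once.

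For (3) we use the Cartan form. Its positivity when there are finitely many two-term tilting complexes is an observation of Hiramae \cite{H}, and its relation to the shape of $\G$ is recorded in \cite[Theorem 2.1]{A2}, partly following Antipov. See \cite{AHIKM} for the related root polytopes, and \cite{STV} for a proof of the finiteness criterion by band modules. As in \cite{AAC}, the step from two-term complexes to all tilting complexes quotes the earlier theorems of Kauer and of Aihara--Mizuno.

Section \ref{sec-comb} contains the combinatorics, and Section \ref{sec-prelim} the algebraic background. The classification is stated in Section \ref{sec-statement} and proved in Section \ref{sec-proof}. Section \ref{sec-discrete} treats tilting-discreteness.

\section*{Convention}
\begin{enumerate}[(1)]
\item Algebras are basic and finite dimensional over an algebraically closed field $\Bbbk$. Graphs are finite and connected.
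\item Complexes belong to the bounded homotopy category $\Kb(\proj\Lambda)$ of finitely generated projective right modules, and are counted up to isomorphism. \emph{Two-term} means concentrated in degrees $-1$ and $0$.
\item Maps are composed from right to left.
\end{enumerate}

\section{Ribbon graph combinatorics}\label{sec-comb}

A \emph{ribbon graph} $\G$ has a set $V$ of vertices and a set $H$ of half-edges, with a fixed-point free involution $e\mapsto\ol e$ whose orbits are the edges. A half-edge $e$ is attached to the vertex $s(e)$, and a permutation $\sigma$ of $H$ cyclically permutes each fibre of $s$. If $s(e)=s(f)$, let $\angle(e,f)$ be the least $i\ge0$ with $\sigma^ie=f$. A \emph{Brauer graph} carries in addition multiplicities $\mm:V\to\Z_{>0}$.

\subsection{Signed walks}
We first recall the notions of \cite[Section 2]{AAC}. A \emph{signed walk} $W$ is a non-empty sequence $(e_1,\dots,e_l)$ of half-edges with $s(e_{i+1})=s(\ol{e_i})$, together with a sign $\e=\pm$ for each edge used, such that consecutive edges have opposite signs. The sequence is identified with its reverse $(\ol{e_l},\dots,\ol{e_1})$. Looking at the middle terms shows that these two sequences are never equal.

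Enlarge the cyclic orderings by inserting a \emph{virtual} half-edge $\vir_-(e)$, of sign $-$, immediately before each $e\in H$, and another one $\vir_+(e)$, of sign $+$, immediately after it. The \emph{neighbourhoods} of $W$ are the pairs $\{\ol{e_i},e_{i+1}\}$ for $1\le i<l$, and the pairs $\{e,\vir_{-\e(e)}(e)\}$ for the two \emph{ends} $e=e_1,\ol{e_l}$. The two members of a neighbourhood have opposite signs, and are called \emph{neighbours}.

\begin{definition}
Two signed walks $W,W'$, possibly equal, are \emph{compatible} if they satisfy the following sign condition and non-crossing conditions.
\begin{itemize}
\item[(S)] An end of $W$ and an end of $W'$ at the same vertex have the same sign.
\item[(NC1)] An edge used by both walks has the same sign in both.
\item[(NC2)] Let $(t_1,\dots,t_\ell)$ be a maximal common subwalk, neither of whose ends is an end of both walks. Let $f,f'$ be the neighbours of $t_1$ in $W,W'$, and $h,h'$ those of $\ol{t_\ell}$. Then the cyclic orders are either $(t_1,f,f')$ and $(\ol{t_\ell},h',h)$, or $(t_1,f',f)$ and $(\ol{t_\ell},h,h')$.
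\item[(NC3)] Let $\{p,q\}$ and $\{p',q'\}$ be neighbourhoods of $W$ and $W'$ at one vertex, with $p,p'$ positive. If the four members are distinct and at most one is virtual, then their cyclic order is $(p,q,p',q')$, $(p,q,q',p')$ or $(p',q',q,p)$.
\end{itemize}
A walk is \emph{admissible} if it is compatible with itself. A set of walks is \emph{admissible} if any two members, equal or not, are compatible. A maximal admissible set is called \emph{complete}.
\end{definition}

As in the examples of \cite{AAC}, a common subwalk comes with its positions in $W$ and $W'$, and each walk may be read in either direction. We have written out (NC3) symmetrically in $W$ and $W'$.

\subsection{Diagrams}
We need to handle several walks at once, and to let them close up.

\begin{definition}
A \emph{diagram} is a finite set $D$ of \emph{half-strands}, equipped with
\begin{itemize}
\item an involution $x\mapsto\ol x$, whose orbits are called \emph{strands}, and a map $\pi:D\to H$ with $\pi\ol x=\ol{\pi x}$;
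\item a sign $\e(x)$ that depends only on the edge containing $\pi x$;
\item a partial matching $x\leftrightarrow x^*$, in which partners lie at the same vertex and have opposite signs.
\end{itemize}
Unmatched half-strands are called \emph{ends}. For $x$ positive and matched, put $a(x)=a(x^*)=\angle(\pi x,\pi x^*)\ge1$. For an end, put $a(x)=\infty$. In all cases put $\theta(x)=\e(x)a(x)$.
\end{definition}

Applying $x\mapsto\ol x$ and $x\mapsto x^*$ alternately splits a diagram into components. Each is a chain with two ends (\emph{open}) or a cycle (\emph{closed}). A signed walk is the same thing as a diagram consisting of one open component.

\begin{definition}
Let $(D,D')$ be an ordered pair of diagrams.
\begin{enumerate}[(a)]
\item A \emph{crossing} consists of a positive $x\in D$ and a negative $y'\in D'$ at the same vertex, such that $\angle(\pi x,\pi y')<\min\{a(x),a(y')\}$.
\item Let $D\times_\G D'$ be the diagram of all pairs $(x,x')\in D\times D'$ with $\pi x=\pi x'$ and $\e(x)=\e(x')$. The involution acts on both entries, and $(x,x')$ is matched, to $(x^*,x'^*)$, precisely when $\theta(x)=\theta(x')$ is finite. The components of this diagram are the \emph{overlaps}.
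\item An end $(x,x')$ of an overlap is \emph{left} if $\theta(x')<\theta(x)$, and \emph{right} if $\theta(x')>\theta(x)$. Otherwise both $x$ and $x'$ are ends, and we call it \emph{terminal}.
\item The pair $(D,D')$ is \emph{unobstructed} if it has no crossing and no overlap with two left ends.
\end{enumerate}
\end{definition}

Exchanging $D$ and $D'$ exchanges left and right ends.

\begin{lemma}\label{translate}
Signed walks $W,W'$ are compatible if and only if both $(W,W')$ and $(W',W)$ are unobstructed.
\end{lemma}

\begin{proof}
The crossings of angle $0$ are the violations of (NC1), so we may assume (NC1).

The overlaps are then the maximal common subwalks. Consider a non-terminal end of one, lying over $t\in H$, and let $f,f'$ be the neighbours of $t$ in $W,W'$. For either sign of $t$, the value of $\theta$ increases as the neighbour moves round the vertex in the direction of $\sigma$, starting from $t$. So the end is left exactly when the cyclic order is $(t,f',f)$. Thus (NC2) says that no overlap has two left ends or two right ends.

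The crossings formed by two ends are the violations of (S). Any other crossing occurs between neighbourhoods $\{p,q\}$ of $W$ and $\{p',q'\}$ of $W'$, with $p,p'$ positive and at most one member virtual. These give a crossing of $(W,W')$ exactly when $p,q'$ are not virtual, $q'$ is strictly inside the arc from $p$ to $q$, and $p$ is strictly inside the arc from $p'$ to $q'$. Since $q\ne p'$ by (NC1), the last two conditions mean that the four members are distinct and that $q'$ directly follows $p$ among them.

On the other hand, the three cyclic orders excluded by (NC3) are those in which $q'$ directly follows $p$, or $q$ directly follows $p'$. So such a crossing violates (NC3). Conversely, suppose by symmetry that $q'$ directly follows $p$. If neither is virtual, we have a crossing of $(W,W')$. If one of them is virtual, it is adjacent to its neighbour, which forces the order $(p,q',p',q)$. Then $p',q$ give a crossing of $(W',W)$.
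\end{proof}

\subsection{Matching brackets}
Let $g=(g_E)$ be a vector of integers indexed by the edges. We construct a diagram $D_g$. Over a half-edge $e$ of an edge $E$, place a \emph{block} of half-strands $(e,1),\dots,(e,|g_E|)$, all with the sign of $g_E$, and set
\[
\ol{(e,i)}=(\ol e,\,|g_E|+1-i).
\]
At each vertex, write the blocks over $\dots,\sigma^{-1}e,e,\sigma e,\dots$ one after another, forming a periodic word. Read positive letters as opening brackets and negative letters as closing brackets. Pair an opening bracket with a later closing bracket if the word between them is correctly bracketed.

The \emph{span} of a paired bracket is the interval from it to its partner. The span of an unpaired bracket is the ray that starts at it and goes right if the bracket is opening, left if it is closing. No unpaired bracket lies between two partners, and no unpaired opening bracket precedes an unpaired closing one. Hence
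\begin{equation}\label{nested}
\text{any two spans are nested or disjoint.}
\end{equation}
In particular, a finite span is disjoint from its translate by one period. The pairing is periodic, so it defines a matching on $D_g$, and the partner of a letter $x$ is exactly $a(x)$ blocks away from it.

\begin{example}
Let $\G$ be a digon with edges $\{e,\ol e\}$ and $\{f,\ol f\}$, where $s(e)=s(f)$. For $g=(2,-1)$, the word at each vertex has period \texttt{(()}, and $D_g$ is the walk $(e^+,\ol f^{\,-},e^+)$. For $g=(1,-1)$, the period is \texttt{()}, and $D_g$ is one closed component.
\end{example}

\begin{proposition}\label{brackets}
The pair $(D_g,D_g)$ is unobstructed for every $g$.
\end{proposition}

\begin{proof}
Suppose that $(x,y')$ is a crossing. Take a copy of $x$ in the word, and the copy of $y'$ lying $\angle(\pi x,\pi y')$ blocks to its right. The span of $x$ extends to the right beyond $y'$, and that of $y'$ extends to the left beyond $x$. This contradicts \eqref{nested}.

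Call a pair $((e,i),(e,j))$ \emph{ascending} if $i<j$, and \emph{descending} if $i>j$. By \eqref{nested}, $a$ weakly decreases along a positive block and weakly increases along a negative block. So $\theta$ weakly decreases along every block, and every left end is ascending. The involution of $D_g\times_\G D_g$ exchanges ascending and descending pairs by construction, and its matching does so by \eqref{nested}. Going from one end of an open overlap to the other takes an odd number of these steps. Hence the two ends cannot both be left.
\end{proof}

\section{Homological and algebraic preliminaries}\label{sec-prelim}

\subsection{Tilting theory}
Let $\Lambda$ be a symmetric algebra. A complex $T$ is \emph{pretilting} if $\Hom(T,T[i])=0$ for all $i\neq0$. It is \emph{tilting} if it also generates $\Kb(\proj\Lambda)$ as a thick subcategory. Basic tilting complexes are ordered by setting $T\geq U$ when $\Hom(T,U[i])=0$ for all $i>0$ \cite{AI}. The two-term ones form the poset $\ttilt\Lambda$.

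For two-term complexes $T=(P\xrightarrow{d}Q)$ and $T'=(P'\xrightarrow{d'}Q')$, consider the linear map
\[
\Phi_{d',d}:\Hom(Q',Q)\oplus\Hom(P',P)\to\Hom(P',Q),\qquad (u,v)\mapsto ud'-dv.
\]
Its kernel is the space of chain maps $T'\to T$. Its cokernel is $\Hom(T',T[1])$, which we abbreviate to $\Ext(T',T)$. We use the following standard facts.

\begin{proposition}\label{general}
\begin{enumerate}[(a)]
\item $\Hom(X,Y)$ is naturally dual to $\Hom(Y,X)$. In particular, a two-term complex $T$ is pretilting if and only if $\Ext(T,T)=0$.
\item Each two-term pretilting complex is a summand of a two-term tilting complex \cite[Proposition 2.16]{A1}. The classes of the indecomposable summands of a basic tilting complex form a basis of $K_0(\proj\Lambda)$ \cite[Theorem 2.27]{AI}.
\item If $R,X$ are two-term, $R$ is tilting and $\Ext(R,X)=0=\Ext(X,R)$, then $X\in\add R$.
\end{enumerate}
\end{proposition}

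Here (a) holds because the Nakayama functor of $\Lambda$ is trivial. For (c), note that by (a) the algebra $\End(R)$ is symmetric and $\Hom(R,X[i])=0$ for $i\ne0$. The equivalence induced by $R$ \cite{Ri} therefore sends $X$ to an $\End(R)$-module of finite projective dimension, and such a module is projective.

\begin{lemma}\label{generic}
Let $R,X,Y$ be two-term complexes with the same terms $P,Q$. If $R$ is tilting and $\Ext(X,Y)=0=\Ext(Y,X)$, then $X\cong R$.
\end{lemma}

\begin{proof}
The group $\Aut Q\times\Aut P$ acts on $\Hom(P,Q)$. It is open in the source of $\Phi_{d,d}$, and the stabiliser of $d$ is open in the kernel. So the dimension of the orbit of $d$ is the rank of $\Phi_{d,d}$. In particular, a pretilting complex has a dense open orbit.

The set of $d$ for which both $\Phi_{d,d_X}$ and $\Phi_{d_X,d}$ are surjective is Zariski open and contains $d_Y$. It therefore meets the orbit of $d_R$, so $\Ext(R,X)=0=\Ext(X,R)$. By Proposition \ref{general}(c), $X$ is pretilting. The orbits of $d_X$ and $d_R$ are now both dense and open, so they coincide.
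\end{proof}

\subsection{Brauer graph algebras}
The vertices of the quiver of $\Lambda_\G$ are the edges of $\G$. Write $P_E=P_e=P_{\ol e}$ for the indecomposable projective at $E=\{e,\ol e\}$. There is one arrow $\alpha_e:P_{\sigma e}\to P_e$ for each $e\in H$. Put
\[
\gamma(e,i)=\alpha_e\alpha_{\sigma e}\cdots\alpha_{\sigma^{i-1}e}:P_{\sigma^ie}\to P_e,
\qquad N_e=\mm(s(e))\,|s^{-1}(s(e))|.
\]
The relations are $\alpha_e\alpha_f=0$ for $f\neq\sigma e$, and $\gamma(e,N_e)=\gamma(\ol e,N_{\ol e})$. They imply $\gamma(e,i)=0$ for $i>N_e$. Eliminating redundant arrows, which occur when $N_e=1$, gives the presentation used in \cite{AAC}.

The algebra $\Lambda_\G$ is symmetric; see the survey \cite{S}. It has a basis consisting of the idempotents, the paths $\gamma(e,i)$ with $0<i<N_e$, and one cycle $\gamma(e,N_e)$ for each edge. The paths of positive length span the radical.

\section{Two-term complexes via diagrams}\label{sec-statement}

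From now on $\Lambda=\Lambda_\G$. Give each strand $\{x,\ol x\}$ of a diagram its own copy of $P_{\pi x}$. If $x,y$ are half-strands, possibly of different diagrams, and $\sigma^i\pi x=\pi y$ with $i>0$, let $(x|y)_i$ denote $\gamma(\pi x,i)$, viewed as a map from the copy at $y$ to the copy at $x$. The relations give
\begin{equation}\label{product}
(x|y)_i\,(y'|z)_j=\begin{cases}(x|z)_{i+j}&\text{if }y=y',\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{definition}
Let $D$ be a diagram and $\lambda\in\Bbbk^\times$. Mark one matched pair in each closed component. Put $c(x)=\lambda$ if $x$ belongs to a marked pair, and $c(x)=1$ otherwise. The complex $T_D(\lambda)$ has the projectives of the positive strands in degree $0$, those of the negative strands in degree $-1$, and differential
\[
d=\sum_{x\text{ positive and matched}}c(x)\,(x|x^*)_{a(x)}.
\]
Put $T_D=T_D(1)$.
\end{definition}

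The complex $T_D$ is the direct sum of the complexes of the components of $D$. For a signed walk $W$, it is the complex $T_W$ of \cite[Section 4]{AAC}.

\begin{theorem}\label{main}
For signed walks $W$ and $W'$, the complex $T_W\oplus T_{W'}$ is pretilting exactly when the set $\{W,W'\}$ is admissible. Moreover,
\begin{itemize}
\item $W\mapsto T_W$ is a bijection from admissible walks to indecomposable two-term pretilting complexes;
\item $\W\mapsto\bigoplus_{W\in\W}T_W$ is a bijection from complete admissible sets to $\ttilt\Lambda_\G$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{poset}
If $\G$ and $\G'$ differ only in their multiplicities, then $\ttilt\Lambda_\G\cong\ttilt\Lambda_{\G'}$ as posets.
\end{corollary}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

\subsection{The rank computation}
Let $D,D'$ be diagrams. For $z=(x,x')\in D\times_\G D'$, let $\iota_z=\iota_{\ol z}$ be the identity map from the projective at $x'$ to the projective at $x$. Each degree-preserving map $f:T_{D'}\to T_D$ is uniquely the sum of a radical map and a combination $\sum f_z\iota_z$, with one scalar $f_z=f_{\ol z}$ for each strand of $D\times_\G D'$.

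\begin{proposition}\label{rank}
\begin{enumerate}[(1)]
\item $\Ext(T_{D'},T_D)=0$ if and only if $(D,D')$ is unobstructed and has no closed overlap.
\item If $(D,D')$ is unobstructed, then $\Ext(T_{D'}(\lambda),T_D)$ and $\Ext(T_{D'},T_D(\lambda))$ vanish for all but finitely many $\lambda$.
\item Suppose that no edge is positive in $D$ and negative in $D'$. If $f:T_{D'}\to T_D$ is a chain map, then $f_z$ is constant on each overlap, and zero on each overlap with a left end.
\end{enumerate}
\end{proposition}

\begin{proof}
Give one of the two complexes the parameter $\lambda$ and the other the parameter $1$, and let $\Phi=\Phi_{d',d}$. The image of $\Phi$ consists of radical maps. So if some edge is positive in $D$ and negative in $D'$, then $\Phi$ is not surjective; in this case there is also a crossing of angle $0$. We may therefore assume that there is no such edge. The target of $\Phi$ then has as a basis the maps $(x|y')_i$ with $x\in D$ positive, $y'\in D'$ negative and $0<i<N_{\pi x}$.

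\emph{Radical maps.} For positive $x,x'$ and negative $y,y'$, formula \eqref{product} gives
\[
(x|x')_j\,d'=c(x')\,(x|x'^*)_{j+a(x')},\qquad
d\,(y|y')_j=c(y)\,(y^*|y')_{a(y)+j},
\]
where a term involving a missing partner is zero. So the image of the radical maps under $\Phi$ is spanned by the basis elements $(x|y')_i$ with $i>\min\{a(x),a(y')\}$. Let $C$ be the quotient of the target by this span. Its basis consists of the elements with $i<\min\{a(x),a(y')\}$, which exist precisely when there is a crossing, and the elements with $i=\min\{a(x),a(y')\}$.

\emph{Identity maps.} For $z=(x,x')\in D\times_\G D'$, put
\[
(b_z,c_z)=\begin{cases}
\bigl((x|x'^*)_{a(x')},\ c(x')\bigr)&\text{if $z$ is positive},\\
\bigl((x^*|x')_{a(x)},\ c(x)\bigr)&\text{if $z$ is negative},
\end{cases}
\]
again with $b_z=0$ if the partner is missing. Then
\begin{equation}\label{column}
\Phi(\iota_z)=\e(z)\,(c_zb_z+c_{\ol z}\,b_{\ol z}).
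\end{equation}
By the definition of $\theta$, the element $b_z$ is non-zero in $C$ exactly when $z$ is matched or is a left end. A basis element $(x|y')_i$ of $C$ equals $b_{(x,y'^*)}$ if $i=a(y')$, equals $b_{(x^*,y')}$ if $i=a(x)$, and equals no other $b_z$. Hence the basis elements with $i=\min\{a(x),a(y')\}$ correspond bijectively to the matched pairs and the left ends of $D\times_\G D'$.

Let $M$ be the matrix whose columns are the images in $C$ of the elements \eqref{column}. It has the same cokernel as $\Phi$. Crossings contribute zero rows. The rest of $M$ splits into one block for each overlap, with a column for each strand, and a row for each matched pair and each left end. An entry is non-zero exactly when its row and column are incident in the overlap. Consider an overlap with $\ell$ strands.
\begin{itemize}
\item Suppose that it is open. With two left ends, the block has $\ell+1$ rows and is not surjective. With one left end, it is a square bidiagonal matrix with non-zero diagonal. With none, it is such a matrix with one row deleted. In the last two cases it is surjective.
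\item Suppose that it is closed. Then $\ell$ is even, and the block is square. Travel once round the overlap. Up to sign, the determinant is the product of the $c_z$ at which we enter strands, minus the product of the $c_z$ at which we leave them. In the diagram carrying $\lambda$, this journey goes $r\geq1$ times round a closed component, so it passes the marked pair $r$ times, always in the same direction. The determinant is therefore $\pm(\lambda^r-1)$.
\end{itemize}
This proves (2), and taking $\lambda=1$ proves (1).

For (3), take $\lambda=1$. As $\Phi(f)=0$, the vector $(f_z)$ lies in the kernel of $M$. The row of a matched pair reads $f_z=f_{z^*}$, and the row of a left end reads $f_z=0$.
\end{proof}

\subsection{The bijections}
Two signed walks have no closed overlap. So Proposition \ref{rank}(1) and Lemma \ref{translate} give
\begin{equation}\label{compatible}
W,W'\text{ are compatible}\iff\Ext(T_{W'},T_W)=0=\Ext(T_W,T_{W'}).
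\end{equation}

\begin{lemma}\label{indec}
Let $W,W'$ be admissible walks. Then $T_W$ is indecomposable, and $T_W\cong T_{W'}$ only if $W=W'$.
\end{lemma}

\begin{proof}
Number the strands along each walk. For a chain map $f$, write $(f_{ij})$ for its reduction modulo the radical. This is the matrix formed by the scalars $f_z$.

Suppose that $W,W'$ satisfy (NC1), and that chain maps $f:T_{W'}\to T_W$ and $h:T_W\to T_{W'}$ have $f_{ij}h_{ji}\neq0$. By Proposition \ref{rank}(3), the overlap through $(i,j)$ has neither a left nor a right end. Both its ends are then terminal, so it identifies the whole of $W$ with the whole of $W'$, and strand $i$ with strand $j$.

The differentials are radical, so an isomorphism $T_{W'}\to T_W$ is an isomorphism of complexes. Thus (NC1) holds, and the previous paragraph applies to this isomorphism and its inverse for some $i,j$. Hence $W=W'$.

Now let $f$ be a chain endomorphism of $T_W$, where $W$ has $l$ strands. The diagonal is an overlap, so $(f_{ij})=\mu I+A$ for a scalar $\mu$ and a matrix $A$ with zero diagonal. Suppose that $A_{ij}\ne0$. The overlap through $(i,j)$ has no left end, and by admissibility it does not have two right ends. So it has a terminal end. As it is not the diagonal, that end pairs the two different ends of $W$, whence $i+j=l+1$. Also $A_{ji}=0$, since otherwise the second paragraph with $h=f$ would make the sequence of $W$ equal to its reverse. It follows that $A^2=0$, so $f-\mu$ is nilpotent. Thus the non-zero object $T_W$ has a local endomorphism ring.
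\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion follows from \eqref{compatible} and Proposition \ref{general}(a). By Lemma \ref{indec}, the first map is well defined and injective.

Let $R=(P\xrightarrow{d}Q)$ be a two-term tilting complex, with $d$ radical. As $\Phi_{d,d}$ is surjective, all maps $P\to Q$ are radical, so $P$ and $Q$ have no common summand. Write $[Q]-[P]=\sum g_E[P_E]$ and put $D=D_g$. Then each $T_D(\lambda)$ has the terms $P,Q$. By Propositions \ref{brackets} and \ref{rank}(2), there is a $\lambda$ with
\[
\Ext(T_D,T_D(\lambda))=0=\Ext(T_D(\lambda),T_D).
\]
Lemma \ref{generic} gives $R\cong T_D$. A closed component of $D$ would form a closed overlap with itself, contrary to Proposition \ref{rank}(1). So $R$ is a direct sum of complexes $T_W$, and each of these $W$ is admissible by \eqref{compatible}. Proposition \ref{general}(b) and the Krull--Schmidt property now show that the first map is surjective.

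By \eqref{compatible}, finite admissible sets therefore correspond to basic two-term pretilting complexes. By Proposition \ref{general}(b), their size is at most the number of edges, so all admissible sets are finite. By the same proposition, the maximal ones correspond to the tilting complexes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{poset}]
Both posets are indexed by the complete admissible sets. By Proposition \ref{rank}(1), the complex of $\W'$ is greater than or equal to that of $\W$ exactly when $(W,W')$ is unobstructed for all $W\in\W$ and $W'\in\W'$. None of these notions involves $\mm$.
\end{proof}

\section{Tilting-discrete Brauer graph algebras}\label{sec-discrete}

\subsection{Preliminaries}
A symmetric algebra $\Lambda$ is \emph{tilting-discrete} if, for each $\ell>0$, only finitely many basic tilting complexes $T$ satisfy $\Lambda\ge T\ge\Lambda[\ell]$. An \emph{irreducible mutation} of a basic tilting complex $X\oplus U$ replaces the indecomposable summand $X$ by the cone of its minimal left $\add U$-approximation, or by the dual construction \cite{AI}. The corresponding operation on Brauer graphs is the \emph{flip}, or Kauer move, which slides the ends of one edge along the adjacent edges; see \cite[Definition 6.8]{AAC}. We will not need its explicit form.

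\begin{proposition}\label{quoted}
\begin{enumerate}[(a)]
\item \cite[Theorem 2.4]{AM} A symmetric algebra $\Lambda$ is tilting-discrete provided that $\ttilt\End(T)$ is finite for each $T$ obtained from $\Lambda$ by iterated irreducible mutation.
\item \cite[Corollary 3.9]{A1} Over a tilting-discrete symmetric algebra $\Lambda$, every basic tilting complex is obtained from $\Lambda$ in this way.
\item \cite{K} (see also \cite{So}) The endomorphism algebra of the left, respectively right, mutation of $\Lambda_\G$ at $P_E$ is the algebra of the left, respectively right, flip of $\G$ at $E$.
\end{enumerate}
\end{proposition}

The next lemma is known from \cite{DIJ}. We include the short argument.

\begin{lemma}\label{fan}
If $\Lambda$ is symmetric and $\ttilt\Lambda$ is finite, then every $g\in K_0(\proj\Lambda)\cong\Z^n$ is the class of a two-term pretilting complex.
\end{lemma}

\begin{proof}
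The summands of each member of $\ttilt\Lambda$ span a simplicial cone of dimension $n$ in $\R^n$. The union $F$ of these finitely many cones is closed. If $X\oplus U\in\ttilt\Lambda$ with $X$ indecomposable, then one of its two mutations $Y\oplus U$ at $X$ is again two-term \cite[Corollary 3.8]{AIR}. The mutation triangle shows that $[X]+[Y]$ lies in the span of the summands of $U$. So the two cones lie on opposite sides of their common facet. The boundary of $F$ is thus contained in finitely many cones of codimension at least two. Their complement is connected and dense, so $F=\R^n$. By Proposition \ref{general}(b), $g$ has non-negative integer coordinates in a cone containing it.
\end{proof}

\subsection{Conditions for tilting-discreteness}
Define a linear map $\partial:K_0(\proj\Lambda_\G)\to\Z^V$ by $\partial[P_e]=s(e)+s(\ol e)$. Counting paths gives $\dim\Hom(P_F,P_E)=\sum_v\mm(v)\,(\partial[P_E])_v\,(\partial[P_F])_v$. So the Euler form $\chi([X])=\sum_i(-1)^i\dim\Hom(X,X[i])$ is
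\begin{equation}\label{euler}
\chi(g)=\sum_{v\in V}\mm(v)\,(\partial g)_v^2.
\end{equation}

\begin{theorem}\label{discrete}
For a Brauer graph $\G$, the following conditions are equivalent.
\begin{enumerate}[(i)]
\item $\Lambda_\G$ is tilting-discrete.
\item $\ttilt\Lambda_\G$ is finite.
\item $\G$ has no even cycle and at most one odd cycle.
\item $\chi(g)>0$ for all $g\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(iii)$\Leftrightarrow$(iv): By \eqref{euler}, (iv) says that $\partial$ is injective. The kernel of its transpose consists of the functions on $V$ with opposite values at the two ends of each edge. So $\partial$ has rank $|V|-1$ if $\G$ is bipartite, and rank $|V|$ otherwise. This equals the number of edges exactly when $\G$ is a tree, or has a unique cycle and that cycle is odd.

(ii)$\Rightarrow$(iv): This is the argument of \cite{H}. By Lemma \ref{fan}, a non-zero $g$ is the class of a non-zero pretilting complex $X$, and $\chi(g)=\dim\End(X)>0$.

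(iv)$\Rightarrow$(ii): For a signed walk $W=(e_1,\dots,e_l)$, the alternating signs give
\[
\partial[T_W]=\e(e_1)\,s(e_1)+\e(e_l)\,s(\ol{e_l}).
\]
As $\partial$ is injective, only finitely many classes $[T_W]$ occur. Each edge has a single sign in $W$, so $l$ is the sum of the absolute values of the coordinates of $[T_W]$. Hence there are finitely many signed walks, and Theorem \ref{main} gives (ii).

(iv)$\Rightarrow$(i): Let $T$ be an iterated irreducible mutation of $\Lambda_\G$. By Proposition \ref{quoted}(c), $\End(T)$ is a Brauer graph algebra. It satisfies (iv), because derived equivalences preserve the Euler form, and so it satisfies (ii). Now apply Proposition \ref{quoted}(a).

(i)$\Rightarrow$(ii): This is the case $\ell=1$ of the definition.
\end{proof}

\begin{corollary}\label{derived}
Suppose that $\G$ satisfies these conditions. Every basic algebra derived equivalent to $\Lambda_\G$ is isomorphic to $\Lambda_{\G'}$, where $\G'$ is obtained from $\G$ by flips and satisfies the same conditions.
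\end{corollary}

\begin{proof}
By \cite{Ri}, such an algebra is the endomorphism algebra of a basic tilting complex. Proposition \ref{quoted}(b) and (c) provide $\G'$, and condition (iv) is a derived invariant.
\end{proof}

\end{document}
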